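# Rare regions and the onset of the Griffiths phase in statistical dynamical mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how small the local quasiparticle weights $Z$ can be in statistical dynamical mean-field (DMF) theory. For the infinite-$U$ Hubbard model on a Bethe lattice with bounded disorder, we bound the probability that $Z<e^{-L}$ from above and below by functions of the form $\exp(-L^a)$. The bounds hold for every metallic solution of the self-consistent slave boson equations. They exclude the accepted power law over most of the parameter range at large coordination, where the Griffiths exponent changes from infinity to zero across a narrow, explicit interval of disorder. For dilute moments the threshold is found exactly at every coordination.

## 1. Introduction

A disordered metal can stop being a Fermi liquid well before it stops conducting. A few sites are so poorly coupled to their surroundings that they keep their magnetic moments to very low temperature, and these sites dominate the thermodynamics. Dobrosavljević, Kirkpatrick & Kotliar (1992) related this behavior to a broad distribution of Kondo temperatures. Bhatt & Fisher (1992) argued that in finite dimensions rare regions produce it throughout the metallic phase.

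A self-consistent description came with the statistical DMF theory of Dobrosavljević & Kotliar (1997a, b). Their simulations on a Bethe lattice with coordination $z=3$ and filling $n=0.3$ showed a Griffiths phase beginning at $W_{nfl}\approx7$, before the metal-insulator transition at $W_c\approx 11$. The onset was interpreted through a power law $\mathbb P(Z<x)\sim x^\alpha$, with $\alpha$ falling through one.

This picture has since become standard. Continuously varying exponents were fitted for Anderson lattices (Miranda & Dobrosavljević 2001), the two-dimensional Hubbard model (Andrade et al. 2009) and a charge transfer model (Aguiar & Dobrosavljević 2013). The closest analytical work is that of Tanasković et al. (2004). They derived a power law in an effective model with Gaussian disorder, and used a central limit argument to apply it to bounded disorder. To our knowledge the tail has not been derived from the statistical DMF equations themselves.

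We do so here for the original model. Write $K=z-1$ and let $\varepsilon_+$ be the highest site energy, measured from the Fermi level in units of the hopping. Provided some sites lie deep enough to carry a moment, we prove that $\alpha=0$ whenever $\varepsilon_+>K+1$. We also prove that $\alpha=\infty$ whenever all site energies have modulus below $K-1-6K/(K-1)$.

Section 2 defines the equations, and section 3 derives bounds on a single site that hold for any bath. Sections 4 and 5 give the upper and lower bounds on the tail. Section 6 treats dilute moments. The results are collected in section 7, and section 8 discusses what remains open.

## 2. Statistical DMF theory on the Bethe lattice

We take $U=\infty$, $T=0$, unit hopping and $K\ge2$. The site energies $\varepsilon$ are independent and identically distributed. Their support has finite endpoints $\varepsilon_-$ and $\varepsilon_+$, and we put $E=\max|\varepsilon_\pm|$.

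For $\omega>0$, the cavity Green's function of a site is obtained from those of its $K$ children:

$$G(i\omega)=\frac1{i\omega/Z-v-\Delta(i\omega)},\qquad \Delta=\sum_{j=1}^K G_j. \tag{2.1}$$

Each $G$ is the Stieltjes transform of a positive measure of mass $Z\le 1$. With $g=G/Z$, the weight $Z$ and the renormalized site energy $v$ satisfy the slave boson equations (Read & Newns 1983; Coleman 1987)

$$Z=-\frac2\pi\int_0^\infty \operatorname{Re}g\,d\omega,\qquad \lambda\equiv Zv-\varepsilon=-\frac2\pi\int_0^\infty\operatorname{Re}(\Delta g)\,d\omega. \tag{2.2}$$

The occupation of the site is $1-Z$. As in Dobrosavljević & Kotliar (1997a), all local quantities refer to the cavity problem. We write $y=-\operatorname{Im}G$ and $\Gamma=-\operatorname{Im}\Delta$, so that

$$y=|G|^2(\omega/Z+\Gamma),\qquad |g|\le(\omega+Z\Gamma)^{-1}. \tag{2.3}$$

A *solution* is a probability law for $G$ which (2.1) and (2.2) reproduce when the $G_j$ are drawn independently from it. If (2.2) has several roots, any measurable rule may choose among them. A solution can be unfolded to any depth, and disjoint subtrees are then independent.

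We call a solution *metallic* if, almost surely, $Z>0$ and $G(i0^+)$ exists and is finite, with $\rho=y(0^+)/\pi>0$. Only metallic solutions are considered below. The quantities of interest are

$$F(L)=\mathbb P(Z<e^{-L}),\qquad \alpha=\lim_{L\to\infty}\frac{-\ln F(L)}{L}.$$

The letters $c,C$ denote positive constants that may depend on the solution, but not on frequency, on $L$, or on the size of a rare region.

## 3. Bounds on the local order parameters

The main difficulty is that $v$ and $Z$ depend on the bath at all frequencies, and so on the whole subtree. An atypical bath might make $v$ arbitrarily large. We first show that it cannot. This is a bath-independent counterpart of the disorder screening found by Tanasković et al. (2003). Define

$$M=\tfrac12\Big(E+\sqrt{E^2+24K}\Big),\qquad b=\tfrac\pi2(2M+E).$$

**Lemma 1.** *At every site:*

*(a) $|v|\le M$.*

*(b) If $\varepsilon>0$, then $Z>1/2$ and $v\ge\varepsilon$.*

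*(c) If $\ell\ge1$ and $\Gamma\ge1/\ell$ for $0<\omega\le\Omega$, then $Z\ge\Omega e^{-b\ell}$.*

*Proof.* Write $g=\int A(dx)/(i\omega-x)$. The large-$\omega$ expansion of (2.1) shows that $A$ is a probability measure with mean $Zv$ and variance $Z\sum_jZ_j\le ZK$. By (2.3), $g$ is bounded near $\omega=0$, so $A$ has no atom at zero.

We use $Z\Delta g=\int (x-Zv)A(dx)/(i\omega-x)$ and

$$-\frac2\pi\int_0^\infty\operatorname{Re}\frac{d\omega}{i\omega-x}=\operatorname{sgn}x.$$

Equations (2.2) then say that $\operatorname{sgn}x$ has mean $Z$, and that its covariance with $x$ is $Z\lambda$. In particular,

$$A(x<0)=\frac{1-Z}{2},\qquad \int|x|\,A(dx)=Z(2Zv-\varepsilon). \tag{3.1}$$

Three inequalities follow:

$$|v|\le2Zv-\varepsilon,\qquad \lambda^2\le\frac{(1-Z^2)K}{Z},\qquad Z(1-Z)v^2\le(1+Z)K\ \ \text{if }v>0. \tag{3.2}$$

The first is $|\int xA|\le\int|x|A$. The second is the Cauchy–Schwarz inequality for the covariance. The third is the one-sided Chebyshev inequality $A(x<0)\le K/(Zv^2+K)$.

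For (a) there are three cases.

- If $v\le0$, the first inequality gives $|v|\le|\varepsilon|/(1+2Z)$.
- If $v>0$ and $Z\le1/2$, the third gives $Z\le3K/v^2$. The first then gives $-\varepsilon\ge v(1-2Z)\ge v-6K/v$.
- If $v>0$ and $Z>1/2$, the third gives $1-Z\le3K/v^2$, and the second then gives $\lambda\le3K/v$. Hence $\varepsilon=Zv-\lambda\ge v-6K/v$.

In every case with $v\neq0$ we have $|v|-6K/|v|\le E$, which is (a).

For $\varepsilon>0$ the first inequality forces $v>0$ and $(2Z-1)v\ge\varepsilon$. This proves (b).

Finally, $\int|x|A=\frac2\pi\int_0^\infty(1+\omega\operatorname{Im}g)\,d\omega$. Combining this with (2.3) and (3.1),

$$2M+E\ \ge\ 2Zv-\varepsilon\ \ge\ \frac2\pi\int_0^\infty\frac{\Gamma\,d\omega}{\omega+Z\Gamma}\ \ge\ \frac{2}{\pi\ell}\ln\Big(1+\frac{\ell\Omega}{Z}\Big),$$

which gives (c). ∎

## 4. The statistics of rare sites: upper bound

By Lemma 1(c), a small $Z$ requires a small hybridization. For noninteracting electrons on trees, Aizenman & Warzel (2012) controlled small values of $\operatorname{Im}G$ by a recursion for their distribution, obtaining power-law bounds. Froese et al. (2007) used weights that measure distance in the hyperbolic half-plane. We borrow both ideas. Here we also need a weight that yields a sharp exponent, and we must handle sites with $Z\ll\omega$, which block propagation at frequency $\omega$.

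### (a) The exponent

Consider the condition

$$M^s<K-1\quad(0<s\le1),\qquad\text{or}\qquad M<K^{1/s}-K^{1-1/s}\quad(1\le s<2). \tag{4.1}$$

Let $s_-$ be the supremum of the $s$ that satisfy it, and put

$$a_-=\frac{s_-}{2-s_-}.$$

Thus $a_->1$ exactly when $M<K-1$. For $M\ge K-1\ge2$ we have $s_-=\ln(K-1)/\ln M$. If $K=2$ and $M\ge1$, no $s$ satisfies (4.1), and $a_-$ stands for the positive constant $a_0$ found in (4.8).

**Proposition 1.** *For every $0<a<a_-$ and all large $L$, each of $F(L)$, $\mathbb P(\rho<1/L)$ and $\mathbb P(\rho>L)$ is at most $\exp(-cL^a)$.*

The proof occupies the rest of this section.

### (b) One step of the recursion

Fix $\zeta\in(0,1]$, and call a site *open* at frequency $\omega$ if $\omega\le\zeta Z$. At an open site $|i\omega/Z-v|\le M'\equiv M+\zeta$. For $f$ in the lower half-plane define

$$\phi(f)=\frac{-\operatorname{Im}f}{1+|f|^2},\qquad X(f)=\frac{(1+\beta|f|^s)^{2/s}}{-\operatorname{Im}f},$$

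where $\beta>0$ is chosen below. The product $X\phi$ lies between two positive constants.

By (2.3), $\phi(G)\ge\Gamma/(1+|G|^{-2})$. Also $|\Delta|^2\le K\sum_j|G_j|^2$. Therefore

$$\phi(G)\ge\frac{\phi(\Delta)}{2+2M'^2}\ \ \text{at an open site},\qquad \phi(\Delta)\ge\frac1K\min_j\phi(G_j). \tag{4.2}$$

Consequently there is a constant $C_0\ge2$ such that, at an open site,

$$X(G)\le \frac{C_0}{\phi(\Delta)},\qquad X(G)\le C_0\max_jX(G_j). \tag{4.3}$$

The sharp exponent comes from the following contraction.

**Lemma 2.** *Let $s$ satisfy (4.1), and put $a=s/(2-s)$. One can choose $\zeta$, $\beta$ and $\kappa<1$ so that at every open site*

$$X(G)^a\le\kappa\sum_jX(G_j)^a. \tag{4.4}$$

*Proof.* At an open site $|G|^{-1}\le M'+\sum_j|G_j|$. This implies

$$|G|^{-s}\le p+q\sum_j|G_j|^s.$$

For $s\le1$, subadditivity gives this with $p=M'^s$ and $q=1$. For $s\ge1$, put $k=K^{1-1/s}$. The Hölder and Jensen inequalities then give it with $p=(M'+k)^{s-1}M'$ and $q=(M'+k)^{s-1}k$.

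In both cases (4.1) implies $p+q<K$ for small $\zeta$. Choose $r>1$ with $r(p+rq)\le K$, and set $\beta=rq$. With $S_j=1+\beta|G_j|^s$, we obtain

$$r\,(|G|^{-s}+\beta)\le\sum_jS_j.$$

By (2.3), $X(G)\le(|G|^{-s}+\beta)^{2/s}/\sum_jy_j$. Since $2a/s=1+a$, Hölder's inequality gives

$$r^{1+a}X(G)^a\le\frac{(\sum_jS_j)^{1+a}}{(\sum_jy_j)^a}\le\sum_j\frac{S_j^{1+a}}{y_j^a}=\sum_jX(G_j)^a .$$

This is (4.4) with $\kappa=r^{-1-a}$. ∎

If no $s$ satisfies (4.1), we take $s=\beta=\zeta=1$ and do not use Lemma 2.

### (c) Closing the self-consistency

Put $b'=b+\ln(1/\zeta)$. For a parameter $D\ge b'$, define

$$\Lambda=\min\{\ell\ge1:\ X(G(i\omega))\le\ell\ \text{ for all }0<\omega\le e^{-D\ell}\}.$$

This one number records both how weak the local metal is and how low in frequency one must go to see it. It is almost surely finite in a metallic solution.

Since $y\ge1/X$, a child with $\Lambda\le\ell$ supplies its parent with $\Gamma\ge1/\ell$ for $\omega\le e^{-D\ell}$. We use Lemma 1(c) in the following form: *if $\Gamma\ge1/\ell$ on $(0,\Omega]$, the site is open for $\omega\le\Omega e^{-b'\ell}$.*

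*Step 1.* Suppose that all children have $\Lambda_j\le\ell$. The site is then open for $\omega\le e^{-(D+b')\ell}$, and there $X(G)\le C_0\ell$ by (4.3). Since $D+b'\le C_0D$,

$$\Lambda\le C_0\max_j\Lambda_j. \tag{4.5}$$

*Step 2.* Let $\Lambda^{(1)}\ge\Lambda^{(2)}$ be the two largest values among the $N=K^2$ grandchildren, and put $\ell=\Lambda^{(2)}$. At most one grandchild exceeds $\ell$. By (4.5), some child therefore has $\Lambda_j\le C_0\ell$. Moreover, every child has at least one child of its own with $\Lambda\le\ell$.

For $\omega\le e^{-DC_0\ell}$, these two facts give

$$\Gamma\ge\frac1{C_0\ell},\qquad \Gamma\ge\sum_j|G_j|^2\Gamma_j\ge\frac{|\Delta|^2}{K\ell}.$$

Thus $1/\phi(\Delta)\le(C_0+K)\ell$. The site is open for $\omega\le e^{-2DC_0\ell}$, so (4.3) yields

$$\Lambda\le C_*\Lambda^{(2)},\qquad C_*=C_0(C_0+K). \tag{4.6}$$

Note that $C_*$ does not depend on $D$.

*Step 3.* Now put $\ell=\Lambda^{(1)}$. As in Step 1, for $\omega\le e^{-(D+b')\ell}$ every child is open and has $X\le C_0\ell$. The site itself is therefore open for $\omega\le e^{-D(1+\delta)\ell}$, where $\delta=b'(1+C_0)/D$.

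Write $Y=\Lambda^a$, and let $S$ be the sum of $Y$ over the grandchildren. Applying (4.4) twice on this frequency interval gives

$$Y\le\max\{\kappa^2S,\ (1+\delta)^aY^{(1)}\}.$$

Choose $D$ so large that $(1+\delta)^a<1+(2C_*)^{-a}$. If $\Lambda^{(2)}\le\Lambda^{(1)}/(2C_*)$, then (4.6) gives $Y\le2^{-a}S$. Otherwise $S\ge[1+(2C_*)^{-a}]Y^{(1)}$. In both cases, for a constant $\kappa'<1$,

$$Y\le\kappa'\sum_{i=1}^NY_i. \tag{4.7}$$

### (d) The distribution

The grandchildren are independent copies of the site. By (4.6), the function $h(\ell)=N^2\,\mathbb P(\Lambda>\ell)$ satisfies $h(C_*\ell)\le h(\ell)^2$. Since $h(\ell)\to0$, iteration gives

$$\mathbb P(\Lambda>\ell)\le Ce^{-c\ell^{a_0}},\qquad a_0=\frac{\ln2}{\ln C_*}. \tag{4.8}$$

In particular, all the numbers $\mu_m=\langle Y^m\rangle/m!$ are finite.

We improve (4.8) by the moment recursion familiar from fixed points of smoothing transforms. From (4.7),

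$$\mu_m\le\kappa'^{\,m}\sum_{m_1+\dots+m_N=m}\mu_{m_1}\cdots\mu_{m_N}.$$

The sum has at most $(m+1)^N$ terms. Of these, $N$ equal $\mu_m$, and the others involve only lower moments.

Choose $m_0$ so that $\kappa'^{\,m}(m+1)^N\le1/2$ for $m\ge m_0$. Then choose $\xi$ with $\mu_m\le\xi^m$ for $m<m_0$. For $m\ge m_0$, induction gives $\mu_m\le\mu_m/2+\xi^m/2$, so $\mu_m\le\xi^m$ for all $m$. Hence $\langle e^{Y/2\xi}\rangle<\infty$, and

$$\mathbb P(\Lambda>\ell)\le Ce^{-c\ell^a}.$$

Lemma 1(c) gives $\ln(1/Z)\le(D+b)\Lambda_j$ for any child $j$. The definition of $X$ gives $1/\Lambda\le\pi\rho\le C\Lambda$. Letting $s$ approach $s_-$ proves Proposition 1. ∎

## 5. Moments in insulating droplets: lower bound

We now place a deep level at the center of an insulating droplet, as in the picture of Bhatt & Fisher (1992). The task is to show that the construction survives self-consistency. For $\varepsilon>2\sqrt K$ let

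$$u(\varepsilon)=\frac{\varepsilon-\sqrt{\varepsilon^2-4K}}{2K},$$

which is the smaller root of $u=1/(\varepsilon-Ku)$. Define

$$a_+=\frac{\ln K}{-\ln[K\,u(\varepsilon_+)^2]}.$$

We have $a_+<1$ exactly when $Ku(\varepsilon_+)<1$, that is, when $\varepsilon_+>K+1$.

**Proposition 2.** *Suppose that $\varepsilon_+>2\sqrt K$ and $\varepsilon_-<-Ku(\varepsilon_+)$. Then for every $a>a_+$ and all large $L$, $F(L)\ge\exp(-CL^a)$. If $a_+<1$, then also $\langle\rho/Z\rangle=\infty$.*

*Proof.* Choose $\varepsilon^*$ slightly below $\varepsilon_+$ and $\varepsilon_0$ slightly above $\varepsilon_-$, so that $\varepsilon_0<-Ku$ with $u=u(\varepsilon^*)$. Put $\theta=Ku^2<1$.

*The droplet.* In a metal, $\inf_{0<\omega\le1}\phi(\Delta(i\omega))$ is almost surely positive. It therefore exceeds some $\eta>0$ with positive probability. Consider the event that

1. the root has $\varepsilon\le\varepsilon_0$;
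2. every site in generations $1,\dots,R$ has $\varepsilon\ge\varepsilon^*$;
3. the bath of every site in generation $R$ has $\phi(\Delta)\ge\eta$ for $0<\omega\le1$.

These are $O(K^R)$ independent requirements, so the event has probability at least $e^{-CK^R}$. We work on this event.

By Lemma 1(b), the sites in generations $1,\dots,R$ have $v\ge\varepsilon^*$ and $Z>1/2$. They are open, with $\zeta=1$, for $\omega\le1/2$. Iterating (4.2), the bath of the root satisfies

$$\Gamma\ge\phi(\Delta)\ge\eta\,C^{-R}\qquad(\omega\le1/2). \tag{5.1}$$

*The isolated droplet.* Freeze the actual values of $Z$ and $v$ in generations $1,\dots,R$, and delete the baths of generation $R$. A superscript $0$ denotes the resulting quantities.

Let $H$ be the hopping matrix on these generations plus the diagonal matrix of the $v$'s. Let $\hat Z$ be the diagonal matrix of the $Z$'s, and put $\mathcal G^0=(i\omega\hat Z^{-1}-H)^{-1}$. Induction from generation $R$ shows that every cavity function obeys $|G^0|\le1/(\varepsilon^*-Ku)=u$, including at $\omega=0$.

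Since $H\ge\varepsilon^*-2\sqrt K>0$, the matrix $\hat Z^{1/2}H\hat Z^{1/2}$ is positive definite. The bath that the isolated droplet offers to the root is therefore

$$\Delta^0(i\omega)=\int_{x>0}\frac{\nu(dx)}{i\omega-x},\qquad \int\frac{\nu(dx)}{x}=|\Delta^0(0)|\le Ku. \tag{5.2}$$

*Leakage.* Let $\Sigma$ be the diagonal matrix of the deleted baths. Restoring them changes the resolvent by $\mathcal G^0\mathcal T\mathcal G^0$, where $\mathcal T=(\Sigma^{-1}-\mathcal G^0_{RR})^{-1}$ acts on generation $R$.

The operator $-\operatorname{Im}\mathcal G^0_{RR}$ is nonnegative. Each entry of $\operatorname{Im}\Sigma^{-1}$ has the form $\Gamma/|\Delta|^2$. It is at least $\eta$ for $\omega\le1$. It is also at least $\omega/K$ for all $\omega$, by the Cauchy–Schwarz inequality. Hence $\|\mathcal T\|\le C/(1+\omega)$.

The element of $\mathcal G^0$ joining a site of generation $1$ to a descendant in generation $R$ is a product of $R$ cavity functions. Its modulus is at most $u^R$, and there are $K^R$ such pairs. Thus the true bath of the root is

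$$\Delta=\Delta^0+d,\qquad |d(i\omega)|\le\frac{C\theta^R}{1+\omega}. \tag{5.3}$$

*The root.* Insert (5.3) into the second of equations (2.2). The integral

$$-\frac2\pi\int_0^\infty\operatorname{Re}\frac{d\omega}{(i\omega-x)(i\omega-x')}$$

equals $2/(|x|+|x'|)$ when $xx'<0$, and vanishes when $xx'>0$. By (3.1) and (5.2), the contribution of $\Delta^0$ to $\lambda$ is therefore

$$2\int_{x<0}\int_{x'>0}\frac{A(dx)\,\nu(dx')}{x'-x}\le(1-Z)Ku\le Ku.$$

By (2.3), (5.1) and (5.3), the contribution of $d$ is at most

$$C\theta^R\left[\int_0^{1/2}\frac{d\omega}{\omega+Z\eta C^{-R}}+\int_{1/2}^\infty\frac{d\omega}{\omega(1+\omega)}\right]\le C\theta^R\,[R+\ln(1/Z)].$$

Since $Z>0$, the first of equations (2.2) requires $\operatorname{Re}g<0$ at some frequency. There $v>-\operatorname{Re}\Delta\ge-|d|$, because $\operatorname{Re}\Delta^0\le0$. Hence $Zv\ge-C\theta^R$, and

$$-\varepsilon_0\le-\varepsilon=\lambda-Zv\le Ku+C\theta^R\,[R+\ln(1/Z)]. \tag{5.4}$$

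We chose $-\varepsilon_0>Ku$, so for large $R$ this forces $\ln(1/Z)\ge c\,\theta^{-R}$.

Take the smallest $R$ with $c\,\theta^{-R}>L$. Then $K^R\le CL^{\ln K/\ln(1/\theta)}$, and the exponent tends to $a_+$ as $\varepsilon^*\to\varepsilon_+$. This proves the bound on $F$.

The root is open as $\omega\to0$, so (4.2) and (5.1) give $\rho\ge cC^{-R}$. Therefore

$$\langle\rho/Z\rangle\ge\exp(c\,\theta^{-R}-CK^R).$$

If $a_+<1$ we can arrange $\theta^{-1}>K$, and the right side diverges with $R$. ∎

## 6. The limit of dilute moments

The two bounds meet exactly when only the root is interacting. This is the Bethe lattice version of the problem of Dobrosavljević et al. (1992). The host now has $Z=1$ and $v=\varepsilon$, uniformly distributed on $[-W/2,W/2]$, and is metallic in the sense of section 2. The root has a fixed level $\varepsilon_d<-6K/W$, and $F$ refers to its weight. Put

$$a(W)=\frac{\ln K}{2\operatorname{arcsinh}(W/4\sqrt K)}.$$

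**Proposition 3.** *If $W<2(K-1)$, then $\ln[-\ln F(L)]/\ln L\to a(W)>1$, so $\alpha=\infty$. If $W>2(K-1)$, then $\alpha=0$.*

*Proof.* Section 4 applies to the host with $M=W/2$, and Lemma 1(c) applies to the root with $E=|\varepsilon_d|$. For $W<2(K-1)$, write $K^{1/s_-}=\sqrt K e^{\gamma}$. Then (4.1) gives $2\sqrt K\sinh\gamma=W/2$, and $a_-=\ln K/(2\gamma)=a(W)$.

For the lower bound we use a staggered droplet. Let $\sigma=(-1)^l$ on generation $l$, and require $\sigma\varepsilon\ge m$, with $m$ slightly below $W/2$. Write the hopping as $B+B^T$, where $B$ raises the generation by one. Then $\|B\|\le\sqrt K$ and $\sigma B=-B\sigma$.

Following Combes & Thomas (1973), conjugate $H$ by $e^{\gamma l}$. The hopping becomes $e^\gamma B+e^{-\gamma}B^T$, and the conjugated matrix $H_\gamma$ satisfies

$$\operatorname{Re}\langle\sigma\psi,(H_\gamma-i\omega)\psi\rangle\ge(m-2\sqrt K\sinh\gamma)\,\|\psi\|^2.$$

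So whenever $2\sqrt K\sinh\gamma<m$, the matrix $(H_\gamma-i\omega)^{-1}$ is bounded uniformly in $R$ and $\omega$. For $j$ in generation $1$, the sum of $|\mathcal G^0_{xj}|^2$ over $x$ in generation $R$ is then at most $Ce^{-2\gamma R}$. This gives (5.3) with $\theta=e^{-2\gamma}$. The bound (5.1) is unchanged.

Taking $\gamma=0$ shows that $\nu$ is supported in $|x|\ge m$, and its mass is $K$. Hence $|\Delta^0|\le K/m$, and $\Delta^0$ contributes at most $2K/m$ to $\lambda$. Thus (5.4) holds with $Ku$ replaced by $3K/m$, which is less than $-\varepsilon_d$ for $m$ near $W/2$.

It follows that $F(L)\ge\exp(-CL^a)$ for every $a>a(W)$. Finally, $a(W)<1$ exactly when $W>2(K-1)$. ∎

## 7. Results

We return to the fully interacting model and combine Propositions 1 and 2.

**Theorem.** *Every metallic solution of (2.1) and (2.2) has the following properties.*

*(i) If $\varepsilon_+>2\sqrt K$ and $\varepsilon_-<-Ku(\varepsilon_+)$, then*

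$$0<a_-\le\liminf_{L\to\infty}\frac{\ln[-\ln F(L)]}{\ln L}\le\limsup_{L\to\infty}\frac{\ln[-\ln F(L)]}{\ln L}\le a_+.$$

*(ii) If $E<K-1-6K/(K-1)$, then $\alpha=\infty$. All moments of $1/Z$ are finite, and so is the quasiparticle density of states $\langle\rho/Z\rangle$.*

*(iii) If $\varepsilon_+>K+1$ and $\varepsilon_-<-Ku(\varepsilon_+)$, then $\alpha=0$. Every positive moment of $1/Z$ diverges, and so does $\langle\rho/Z\rangle$. The second hypothesis holds in particular if $\varepsilon_-\le-1$.*

The condition in (ii) is $M<K-1$. The finiteness of $\langle\rho/Z\rangle$ follows from Proposition 1 and the Cauchy–Schwarz inequality.

**The onset.** Suppose that $1\le-\varepsilon_-\le\varepsilon_+$. A power law with $0<\alpha<\infty$ is then possible only in the interval

$$K-7-\frac6{K-1}\le\varepsilon_+\le K+1,$$

whose relative width is $O(1/K)$. The exponents in (i) also converge to each other. For $E=\varepsilon_+$ and $\varepsilon_+/K$ fixed,

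$$a_\pm=\frac{\ln K}{\ln(\varepsilon_+^2/K)}+O\!\left(\frac1{K\ln K}\right).$$

Indeed, $M$, $1/u$ and, when $s_-\ge1$, $K^{1/s_-}$ all equal $\varepsilon_++O(1)$. At large $K$ the non-Fermi liquid therefore begins where the stretching exponent $a$ passes through one.

**Thermodynamics.** Take the usual estimate $\chi(T)=\langle(T+Z)^{-1}\rangle$ for the local susceptibility. It satisfies

$$\frac{\mathbb P(Z<T)}{2T}\le\chi(T)\le\frac{\mathbb P(Z<\sqrt T)}{T}+\frac1{\sqrt T}.$$

In regime (iii), for any $0<a'<a_-$ and $a_+<a''<1$, it follows that at low temperature

$$T^{-1}e^{-C\ln^{a''}(1/T)}\le\chi(T)\le CT^{-1}e^{-c\ln^{a'}(1/T)}.$$

The Curie constant vanishes at $T=0$, but more slowly than any power of $T$.

**Fixed filling.** Let $\varepsilon$ be uniform on an interval of width $W$, and let $n=\langle1-Z\rangle$. We can locate the Fermi level without solving the equations.

For $\varepsilon>0$, the first and third inequalities of (3.2), with $Z>1/2$, give

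$$\varepsilon\le(2Z-1)\sqrt{3K/(1-Z)}.$$

For $\varepsilon<0$ we have $|\varepsilon|=\lambda-Zv$ and $v\ge-|\varepsilon|/(1+2Z)$. The second inequality of (3.2) then gives

$$|\varepsilon|\le(1+2Z)\sqrt{\frac{K(1-Z)}{Z(1+Z)}}\le\Big(1+\frac{3Z}{2}\Big)\sqrt{\frac{K(1-Z)}{Z}}.$$

Both final bounds are monotone in $Z$. Their integrals over $(1/2,1)$ and $(0,1)$ are $\sqrt{8K/3}$ and $11\pi\sqrt K/16$. These bound the integral of $1-Z$ over positive levels and the integral of $Z$ over negative levels, respectively. Therefore

$$\max(-\varepsilon_-,0)\ge nW-\sqrt{8K/3},\qquad \max(\varepsilon_+,0)\ge(1-n)W-\tfrac{11\pi}{16}\sqrt K. \tag{7.1}$$

Since $\varepsilon_+-\varepsilon_-=W$, these inequalities fix both endpoints to within $O(\sqrt K)$. For fixed $0<n\le1/2$ and large $K$, parts (ii) and (iii) then place the onset at

$$W_{nfl}=\frac{K}{1-n}+O(\sqrt K).$$

**The case $z=3$, $n=0.3$.** For $W\ge9$, (7.1) gives $\varepsilon_+>3.2$ and $-\varepsilon_->0.39$. If $\varepsilon_+\ge8$, then $Ku(\varepsilon_+)<0.26$. If $\varepsilon_+<8$, then $-\varepsilon_->1$. In both cases part (iii) applies.

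Thus every metallic solution with $W\ge9$ has $\alpha=0$. This includes the values $W=9$ and $10$, at which Dobrosavljević & Kotliar (1997a) found a metal. It confirms their non-Fermi liquid behavior there, and shows that the asymptotic singularity is stronger than any power law.

## 8. Conclusions

The tail of the quasiparticle weights on a Bethe lattice is set by a competition between two exponentials. A droplet of radius $R$ has probability of order $\exp(-K^R)$, and it lowers $\ln Z$ at its center by an amount of order $\theta^{-R}$. This competition produces a sharp onset, in contrast to the finite-dimensional picture of Bhatt & Fisher. A power law requires the two rates to coincide. We suggest that the smoothly varying exponents seen in simulations of this model are local slopes of $-\ln F\sim L^a$ over the accessible range of $L$.

The results have definite limits.

- They concern the slave boson equations with bounded disorder. They do not contradict the power law derived for Gaussian disorder by Tanasković et al. (2004), and they do not cover the Anderson lattice.
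- They apply to every metallic solution, but we have not proved that one exists at a given $W$. For $z=3$ that input comes from the published simulations, and we say nothing about the critical behavior at $W_c$.
- In the fully interacting model the onset is located sharply only at large $K$. The exact threshold $W_{nfl}=2(K-1)$ at every $K$ is established only for dilute moments.

Closing the remaining interval at small $K$, and extending the bounds to an exact impurity solver, are the natural next problems.

## References

Aguiar, M. C. O. & Dobrosavljević, V. 2013 *Phys. Rev. Lett.* **110**, 066401.

Aizenman, M. & Warzel, S. 2012 *J. Math. Phys.* **53**, 095205.

Andrade, E. C., Miranda, E. & Dobrosavljević, V. 2009 *Phys. Rev. Lett.* **102**, 206403.

Bhatt, R. N. & Fisher, D. S. 1992 *Phys. Rev. Lett.* **68**, 3072.

Coleman, P. 1987 *Phys. Rev.* B **35**, 5072.

Combes, J. M. & Thomas, L. 1973 *Commun. Math. Phys.* **34**, 251.

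Dobrosavljević, V., Kirkpatrick, T. R. & Kotliar, G. 1992 *Phys. Rev. Lett.* **69**, 1113.

Dobrosavljević, V. & Kotliar, G. 1997a *Phys. Rev. Lett.* **78**, 3943.

Dobrosavljević, V. & Kotliar, G. 1997b Dynamical mean-field studies of metal-insulator transitions. arXiv:cond-mat/9706231.

Froese, R., Hasler, D. & Spitzer, W. 2007 *Commun. Math. Phys.* **269**, 239.

Miranda, E. & Dobrosavljević, V. 2001 *Phys. Rev. Lett.* **86**, 264.

Read, N. & Newns, D. M. 1983 *J. Phys.* C **16**, L1055.

Tanasković, D., Dobrosavljević, V., Abrahams, E. & Kotliar, G. 2003 *Phys. Rev. Lett.* **91**, 066603.

Tanasković, D., Miranda, E. & Dobrosavljević, V. 2004 *Phys. Rev.* B **70**, 205108.
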